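\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{tm}{Theorem}
\newtheorem{pb}{Problem}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bt}{{\mathbf t}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Strong reconstruction from one radial equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Kresch's strong reconstruction theorem for the
WDVV equations.
The Hessian of the potential is defined by a single recursion, which can be
solved for arbitrary starting data.
One commutator identity then shows that the initial associativity relations
imply all the others.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}
\label{intro}

The genus 0 Gromov-Witten numbers of a projective manifold satisfy an
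overdetermined quadratic system, the {\em WDVV equations}.
When the cohomology ring is generated by divisors, the first reconstruction
theorem of Kontsevich and Manin \cite{km} recovers a solution from the numbers
with at most two insertions of higher codimension.

It is harder to say which starting data belong to a solution.
Kresch \cite{k} gave the answer in his {\em strong reconstruction theorem}:
the only condition is that the operators of small quantum multiplication by
divisors commute.
His proof uses two families of identities, the three and five symbols
relations, in an outer induction on degrees and an inner induction on
codimensions.

The simplest earlier method we know of, and the closest to ours, is the
unfolding construction of Hertling and Manin \cite[Lemma 2.9]{hm}.
Formal and logarithmic unfolding theorems were proved by Iritani
\cite[Theorem 4.9]{i}, Reichelt \cite{r}, and Hinault, Li, Yu, Zhang and Zhang
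\cite{hlyzz}.
These works also treat questions, such as convergence and universality, that
do not arise here.
With those set aside, the argument of \cite{hm} runs as follows.
The new variables are adjoined one at a time.
For each of them, a second induction alternates between constructing the next
Taylor coefficients and checking the commutation relations that the following
step will need.
The normalization is then reconciled among the variables, the pairing is
extended by a separate lemma, and a Frobenius structure is extracted from the
resulting connection.

We replace these stages by one equation, (\ref{main}) below, for the Hessian of
the potential.
It prescribes only the derivative in the {\em radial} direction, so all the
variables enter at once and no integrability condition arises.
It makes sense for operators that do not commute, so nothing has to be checked
while it is being solved.
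It involves only powers of single operators, so it respects the pairing
automatically.
Afterwards, all the WDVV equations follow together from the lowest order term
of one identity, and an explicit formula gives the potential.

Several ingredients are borrowed.
The idea of expressing a new multiplication operator through the old ones, with
coefficients read off from a cyclic vector, is from
\cite[(2.51)--(2.52)]{hm}.
The use of a matrix primitive, and of differentiation to propagate
commutativity, is in \cite[Remark 2.10]{hm}, where it is credited to Sabbah.
The passage from commuting operators to associativity equations is treated by
Losev and Manin \cite{lm}.
Our identity is Kresch's three symbols identity contracted with the radial
vector field, as in the usual proof of the Poincar\'e lemma.
What we contribute is the radial equation and the short argument it allows.
No result of these papers is assumed.

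Section \ref{basic} restates the WDVV equations in terms of operators, and
section \ref{radial} gives the identity and its consequence.
The theorem is stated in section \ref{srt} and proved in section \ref{srtproof}.
Section \ref{examples} illustrates the recursion.

\section{The basic problem}
\label{basic}

We work in the setting of \cite{k}.
Let $A=A^0\oplus\cdots\oplus A^n$ be a finite-dimensional commutative graded
Gorenstein $\Q$-algebra, with $A^0=\Q$, $A^1\ne0$ and socle in degree $n\ge2$.
Let $\int\colon A\to\Q$ be the projection to $A^n$ followed by an isomorphism
with $\Q$.
The pairing $(x,z)=\int xz$ is nondegenerate.
Choose a homogeneous basis $T_i$, indexed by
$I=\{1,\sigma_1,\ldots,\sigma_r,\tau_1,\ldots,\tau_s\}$, in which $T_1=1$, the
$T_{\sigma_\alpha}$ span $A^1$, and the $T_{\tau_\alpha}$ span the higher
graded pieces.
Let $(g^{ef})$ be the inverse of the matrix of the pairing.

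Let $\Lambda$ be the lattice dual to the integral span of the
$T_{\sigma_\alpha}$, let $\Theta\subset\Lambda\otimes\R$ be a strongly convex
polyhedral cone, and put $C=\Theta\cap\Lambda\setminus\{0\}$.
By strong convexity we can fix $\omega\in A^1$ positive on
$\Theta\setminus\{0\}$.
Only finitely many $\beta\in C$ have $\langle\beta,\omega\rangle$ below a given
bound.
Hence the formal sums, with rational coefficients, of the monomials
$$q^\beta t^d=q^\beta t_1^{d_1}\cdots t_s^{d_s}
\qquad(\beta\in C\cup\{0\},\ d\in\Z_{\ge0}^s)$$
form a ring $R$.
Those having no terms with $\beta=0$ form an ideal $R_+$.
By the geometric series, a matrix over $R$ is invertible if it is congruent
modulo $R_+$ to an invertible rational matrix.
The {\em degree} of $q^\beta t^d$ will always mean $|d|=\sum d_\alpha$.
The {\em order} of a series or matrix is the least degree occurring in it, with
$\ord 0=\infty$.

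Define commuting derivations of $R$ by
$$\partial_1=0,\qquad
\partial_{\sigma_\alpha}(q^\beta t^d)=
\langle\beta,T_{\sigma_\alpha}\rangle\,q^\beta t^d,\qquad
\partial_{\tau_\alpha}=\partial/\partial t_\alpha,$$
and put $\partial_x=\sum x_i\partial_i$ for $x=\sum x_iT_i\in A$.
These preserve $R_+$, and $\partial_\omega$ is bijective on $R_+$.

A collection of rational numbers $N(\beta;d)$ is recorded in the series
$$\Gamma=\sum_{\beta\in C}\sum_d N(\beta;d)\,q^\beta
\frac{t^d}{d_1!\cdots d_s!}\in R_+.$$
With $\Phi_{ijk}=\int T_iT_jT_k+\partial_i\partial_j\partial_k\Gamma$, the WDVV
equations are
\begin{equation}
\label{wdvv}
\sum_{e,f}\Phi_{ije}g^{ef}\Phi_{fkl}=\sum_{e,f}\Phi_{jke}g^{ef}\Phi_{fil}
\qquad(i,j,k,l\in I).
\end{equation}
Equating the coefficients of $q^\beta t^d$ gives the
{\em associativity relation} $(i,j,k,l)^{(\beta;d)}$, which is drawn as a
Feynman diagram in \cite{k}.
For $\beta=0$ it holds trivially.
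We call the $N(\beta;d)$ with $|d|\le2$ the {\em starting data}.

\begin{pb}
\label{prob}
Decide which starting data extend to a solution of (\ref{wdvv}).
\end{pb}

By an {\em operator} we mean an $R$-linear endomorphism of $A\otimes R$, viewed
as a matrix in the basis $T_i$.
We extend the pairing $R$-bilinearly, and write $L_x$ for multiplication by
$x\in A\otimes R$, which is self-adjoint.
To any operator $H$ with entries in $R_+$ we attach the operators
$$M_x=L_x+\partial_xH\quad(x\in A),\qquad M_i=M_{T_i}.$$
Whatever $H$ is, $M_1$ is the identity and $\partial_iM_j=\partial_jM_i$.

Now let $H$ be the {\em Hessian} of $\Gamma$, defined by
$(Hx,z)=\partial_x\partial_z\Gamma$ for $x,z\in A$.
It is self-adjoint, and $H1=0$.
Since $(M_jT_i,T_e)=\Phi_{ije}$, the two sides of (\ref{wdvv}) are
$(M_lM_jT_i,T_k)$ and $(M_jM_lT_i,T_k)$.
Thus {\em the WDVV equations say that the $M_i$ commute}.
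Likewise, the relations $(i,j,k,l)^{(\beta;0)}$ with $T_j,T_l\in A^1$ together
say that
\begin{equation}
\label{initial}
[M_a,M_b]\big|_{t=0}=0\qquad\text{for all }a,b\in A^1.
\end{equation}

Condition (\ref{initial}) involves only $H^{(0)}=H|_{t=0}$, and
{\em knowing $H^{(0)}$ is the same as knowing the starting data}.
Indeed, no other numbers occur in $H^{(0)}$.
Conversely, each $N(\beta;d)$ with $|d|\le2$, multiplied by
$\langle\beta,\omega\rangle^{2-|d|}$, is the coefficient of $q^\beta$ in
$(H^{(0)}x,z)$ for suitable $x,z\in\{\omega,T_{\tau_1},\ldots,T_{\tau_s}\}$.

\section{The radial relation}
\label{radial}

In this section $H$ is any operator with entries in $R_+$.
Put
$$E=\sum_\alpha t_\alpha\partial_{\tau_\alpha},\qquad
\bt=\sum_\alpha t_\alpha T_{\tau_\alpha},\qquad
P=\sum_\alpha t_\alpha M_{\tau_\alpha}=L_\bt+EH.$$
The radial derivation $E$ multiplies terms of degree $m$ by $m$.
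Let $w_i=1$ if $i$ is one of the $\tau_\alpha$, and $w_i=0$ otherwise, so that
$\partial_i$ lowers degrees by $w_i$.
From $\partial_iM_{\tau_\alpha}=\partial_{\tau_\alpha}M_i$ we get
$\partial_iP=(E+w_i)M_i$.
Therefore
\begin{equation}
\label{identity}
\begin{split}
(E+w_i+w_j)[M_i,M_j]&=[\partial_iP,M_j]+[M_i,\partial_jP]\\
&=\partial_i[P,M_j]-\partial_j[P,M_i],
\end{split}
\end{equation}
where the second equality uses $\partial_iM_j=\partial_jM_i$.
This {\em radial relation} yields

\begin{pr}
\label{commute}
Suppose that (\ref{initial}) holds, and that $P$ is a finite sum of terms
$c\,M_a^p$ with $a\in A^1$, $p\ge0$, and $c\in R$ vanishing at $t=0$.
Then all the $M_i$ commute.
\end{pr}

Indeed, suppose they do not, and let
$$\kappa=\min_{i,j\in I}\bigl(\ord[M_i,M_j]+w_i+w_j\bigr)<\infty.$$
By (\ref{initial}), $\kappa\ge1$.
For $a\in A^1$ and any $j$ we have $\ord[M_a,M_j]\ge\kappa-w_j$, and by the
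Leibniz rule the same bound holds for $[M_a^p,M_j]$.
The coefficients $c$ raise the order by one, so $\ord[P,M_j]\ge\kappa+1-w_j$.
Hence the last expression in (\ref{identity}) has order greater than
$\kappa-w_i-w_j$.
But for a pair $(i,j)$ attaining the minimum, $[M_i,M_j]$ has a nonzero part of
degree $\kappa-w_i-w_j$, and $E+w_i+w_j$ multiplies this part by $\kappa\ne0$.
This is a contradiction.

\section{Strong reconstruction theorem}
\label{srt}

For algebras generated by divisors, Problem \ref{prob} has the following
answer.

\begin{tm}[Kresch {\cite[Theorem 1]{k}}]
\label{strong}
Let $A$ be generated by $A^1$.
Starting data $N(\beta;d)$, $|d|\le2$, extend to a solution of the WDVV
equations if and only if they satisfy $(i,j,k,l)^{(\beta;0)}$ for all
$\beta\in C$, all $i,k\in I$, and all $j,l\in\{\sigma_1,\ldots,\sigma_r\}$.
The extension is unique.
\end{tm}

We first write down the equation that will produce the solution.
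By hypothesis, $A$ is spanned by products of elements of $A^1$.
In view of the polarization formula
$$p!\,b_1\cdots b_p=\sum_{S\subset\{1,\ldots,p\}}(-1)^{p-|S|}
\Bigl(\sum_{i\in S}b_i\Bigr)^p,$$
it has a basis of pure powers $u_\nu=a_\nu^{p_\nu}$, with $a_\nu\in A^1$ and
$p_\nu\ge0$.
Fix such a basis.

For any operator $H$ with entries in $R_+$, put $U_\nu=M_{a_\nu}^{p_\nu}$.
Modulo $R_+$ we have $U_\nu\equiv L_{u_\nu}$, so the vectors $U_\nu1$ form an
$R$-basis of $A\otimes R$.
Define $c_\nu\in R$, depending on $H$, by
\begin{equation}
\label{coeff}
\bt=\sum_\nu c_\nu\,U_\nu1.
\end{equation}
The {\em radial equation} for $H$ is $P=\sum c_\nu U_\nu$, that is,
\begin{equation}
\label{main}
EH=F(H),\qquad\text{where}\quad F(H)=\sum_\nu c_\nu U_\nu-L_\bt.
\end{equation}
It asks that quantum multiplication by $\bt$ be computed by expanding $\bt$ in
quantum powers of divisors.
We shall solve it degree by degree, apply Proposition \ref{commute}, and then
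recognize the solution as a Hessian.

\section{Proof of the strong reconstruction theorem}
\label{srtproof}

The stated relations are among the associativity relations, so they are
necessary.
Conversely, take starting data satisfying them, and let $H^{(0)}$ be the
corresponding operator.
It is self-adjoint, annihilates $1$, and satisfies (\ref{initial}).

{\em Solving the equation.}
For any $H$ with entries in $R_+$, the operator $F(H)$ has three properties.
\begin{enumerate}
\item[(i)] Its entries lie in $R_+$.
For modulo $R_+$, the operator $\sum c_\nu U_\nu$ is multiplication by
$\sum c_\nu u_\nu\equiv\bt$.
\item[(ii)] It annihilates $1$, by (\ref{coeff}).
It is self-adjoint if $H$ is, since each $U_\nu$ is then a power of a
self-adjoint operator.
\item[(iii)] It vanishes at $t=0$, as do the $c_\nu$, and its part of degree
$m$ depends only on the parts of $H$ of degree less than $m$.
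\end{enumerate}
To see (iii), let $V$ be the matrix with columns $U_\nu1$.
Since $\partial_a$ preserves degrees for $a\in A^1$, the matrices $U_\nu$, $V$
and $V^{-1}$ are determined modulo $(t)^m$ by $H$ modulo $(t)^m$.
The vector $(c_\nu)=V^{-1}\bt$ carries one further factor of $t$.

By (i) and (iii), equation (\ref{main}) has exactly one solution
$H=\sum_{m\ge0}H^{(m)}$ with entries in $R_+$ and with the given $H^{(0)}$.
Its part of degree $m\ge1$ is
\begin{equation}
\label{recursion}
H^{(m)}=\frac1m\Bigl(\text{the degree $m$ part of }
F\bigl(H^{(0)}+\cdots+H^{(m-1)}\bigr)\Bigr).
\end{equation}
By (ii) and induction, $H$ is self-adjoint and $H1=0$.
Since $P=\sum c_\nu U_\nu$, Proposition \ref{commute} shows that the $M_i$
commute.

{\em The potential.}
Let $x,z,v\in A$.
From $H1=0$ we get $M_x1=x$, hence $M_xz=M_xM_z1=M_zM_x1=M_zx$, that is,
$(\partial_xH)z=(\partial_zH)x$.
As $H$ is self-adjoint, $\partial_x(Hz,v)$ is therefore symmetric in $x,z,v$.
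Set
$$\Gamma=\partial_\omega^{-2}(H\omega,\omega)\in R_+.$$
Using the symmetry twice, we find
$$\partial_\omega^2\,\partial_x\partial_z\Gamma
=\partial_x\partial_z(H\omega,\omega)
=\partial_x\partial_\omega(H\omega,z)
=\partial_\omega^2(Hx,z).$$
We may cancel $\partial_\omega^2$, so $H$ is the Hessian of $\Gamma$.
By section \ref{basic}, $\Gamma$ solves the WDVV equations because the $M_i$
commute, and it has the given starting data because $H|_{t=0}=H^{(0)}$.

{\em Uniqueness.}
Let $H$ now be the Hessian of any solution with these starting data.
Its operators $M_i$ commute, and $P1=\bt$.
So $P-\sum c_\nu U_\nu$ commutes with every $U_\nu$ and annihilates $1$.
It therefore annihilates the basis $U_\nu1$, and is zero.
Thus $H$ is the solution of (\ref{main}) found above, and it determines
$\Gamma=\partial_\omega^{-2}(H\omega,\omega)$.
The theorem is proved.

\section{Examples}
\label{examples}

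In geometry one also imposes a dimension condition, coming from a class
$K\in A^1$: the number $N(\beta;d)$ must vanish unless
$$\epsilon(\beta;d)=\sum_\alpha d_\alpha(\codim T_{\tau_\alpha}-1)
+\langle\beta,K\rangle-n+3$$
is zero, where $\codim$ denotes the grading of $A$.
This condition passes from the starting data to the extension.
Indeed, each associativity relation is homogeneous when $N(\beta;d)$ is given
weight $\epsilon(\beta;d)$.
If $D$ is a common denominator of the weights, then multiplying each
$N(\beta;d)$ by $2^{D\epsilon(\beta;d)}$ takes solutions to solutions.
It fixes the starting data, so by uniqueness it fixes the extension.

{\bf Example 1.} $A=\Q[h]/(h^{n+1})$, the cohomology ring of $\bP^n$.
Here $A^1$ has rank 1, so (\ref{initial}) is automatic and all starting data
extend.
One may take $U_\nu=M_h^\nu$ for $0\le\nu\le n$.

{\bf Example 2.} $\bP^2$, with $\int h^2=1$.
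A self-adjoint $H$ with $H1=0$ is given by three series
$$\xi=(Hh,h),\qquad\eta=(Hh,h^2),\qquad\zeta=(Hh^2,h^2).$$
Write a prime for $\partial_h=q\,\partial/\partial q$ and a dot for
$\partial/\partial t$.
Then $M_h1=h$, $M_hh=h^2+\xi'h+\eta'$ and $M_hh^2=\eta'h+\zeta'$.
After division by $t$, the radial equation is
$M_{h^2}=M_h^2-\xi'M_h-\eta'$, or
$$\dot\xi=\eta',\qquad\dot\eta=\zeta',\qquad
\dot\zeta=(\eta')^2-\xi'\zeta'.$$
There is one line through two points, so the geometric starting data are
$\xi=\eta=0$ and $\zeta=q$ at $t=0$.
The recursion (\ref{recursion}) gives
$$\zeta=q+q^2\frac{t^3}{3!}+12\,q^3\frac{t^6}{6!}+\cdots,$$
in which we recognize the conic through five general points and the twelve
rational cubics through eight.

\end{document}
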